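# Registering Seconds in a Bowl

Claude

*Autonomous unpublished manuscript*

**Abstract**

A particle sliding without friction inside a surface of revolution reaches its highest level at equal intervals $T$, and makes $\nu$ turns around the axis in each interval. For an inverted cone it is known which pairs $(T,\nu)$ occur, and that each belongs to a single orbit. The same problem is solved here for an infinite-dimensional class of surfaces that contains the cones, the paraboloids, the hyperboloids and the bowls $z=c\rho^p$ with $1\le p\le2$. The attainable pairs are found explicitly, and each is shown to determine one orbit. The range of exponents is exact: uniqueness fails for every other $p>0$. It can also be destroyed by deformations that are arbitrarily small in $C^3$, so a hypothesis on the fourth derivative of the profile cannot be avoided.

## 1. Introduction

To serve as a clock, a motion has to repeat itself. To be read, it should also leave a different mark at each repetition. A ball bouncing on the floor meets only the first demand. López-Ruiz and Pacheco [1] noticed that a particle sliding inside an inverted cone meets both: it touches its top circle once in every radial period $T$, each time after $\nu=n+\delta$ turns. Building on [2], they found that a cone of half-angle $\phi_0$ has such an orbit when

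$$\frac1{2\sin\phi_0}<\nu<\frac1{\sqrt3\,\sin\phi_0},\tag{1}$$

and that this orbit is unique. Their argument takes the monotonicity of $\nu$ in the energy as given. Since the unrolled cone carries a constant central force, that property follows from the later work of Castelli [3] and Rojas [4] on power-law forces.

The cone is special because it has no length scale. The ratio $\nu$ depends on one parameter, and $T$ can be adjusted afterwards by rescaling. Boscaggin, Dambrosio and Feltrin [5] used the same reduction to show that the Jacobian of $(T,\nu)$ does not vanish for homogeneous planar potentials, apart from those of Kepler and Hooke.

A curved bowl has a length of its own, and the question becomes whether a map of two variables is one-to-one. Frequency maps need not be, as orbits around black holes show [6]. For a heavy particle, the closest results concern single surfaces. Horozov [7] proved non-degeneracy for the sphere, and the paraboloid was studied in [8]. For apsidal angles on general surfaces of revolution see Synge [9]. We know of no earlier uniqueness criterion for a general class of bowls.

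Let the bowl be $z=f(\rho)$, where $\rho$ is the distance to the vertical axis. The profile $f$ is continuous, with $f(0)=0$, and it is smooth with $f'>0$ for $\rho>0$. Put

$$s=f',\qquad m=\sqrt{1+s^2},\qquad q=\frac{\rho f''}{f'},\qquad x=\rho^2 .$$

We call the bowl **admissible** if it is a cone ($q\equiv0$), or if

$$0<q\le1,\qquad\text{and both } 1/q \text{ and } xq \text{ are concave functions of } x>0.\tag{2}$$

The bowls $z=c\rho^p$ with $1<p\le2$ have $q=p-1$ and are admissible. So are the hyperboloids $z=c(\sqrt{\rho^2+d^2}-d)$, which have $q=d^2/(d^2+x)$. Convex combinations of functions $q$ satisfying (2) again satisfy it.

Section 2 expresses $T$, $\nu$ and their derivatives as integrals. Section 3 finds all the clock orbits of an admissible bowl. Section 4 shows how uniqueness is lost outside this class, and Section 5 contains the conclusions.

## 2. Dynamics of the particle in a bowl

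Following Hénon [10], we use $x$ as the variable and set $V(x)=gf(\sqrt x)$ and $Y=xV$. From now on primes denote $d/dx$, except on $f$. Then

$$s'=\frac{qs}{2x},\qquad V'=\frac{gs}{2\rho},\qquad xV''=-\frac{1-q}{2}V',\qquad Y''=\frac{3+q}{2}V'.\tag{3}$$

Every bowl considered below has $Y''>0$, $Y(0)=Y'(0)=0$ and $V(\infty)=\infty$. It also has $Y''=O(x^{\epsilon-1})$ near $0$ for some $\epsilon>0$.

For unit mass the Lagrangian is $\frac12(m^2\dot\rho^2+\rho^2\dot\theta^2)-gf$. Conservation of the energy $E$ and of $L=\rho^2\dot\theta$ gives

$$m^2\dot x^2=4Q(x),\qquad Q=2Ex-2Y(x)-L^2 .$$

By an *orbit* we mean a non-circular motion with $L>0$, up to rotations and shifts of time. Its turning points $0<x_-<x_+$ are the points where the line $Ex-L^2/2$ cuts the convex graph of $Y$. Each such pair of points arises exactly once. The orbits therefore form a connected open set $\Omega$ in the $(E,L)$ plane. The function $Q$ has its maximum at the point $x_c$ where $Y'(x_c)=E$.

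### 2.1 The radial period and the frequency ratio

For a smooth function $h$ let

$$I[h]=\int_{x_-}^{x_+}h\,Q^{-1/2}dx .$$

The radial period and the angle swept during it are

$$T=I[m],\qquad \Theta=2\pi\nu=L\,I[m/x].$$

Write $Q=\Delta R$ with $\Delta=(x-x_-)(x_+-x)$. Then $R$ is twice a second divided difference of $Y$. By the Hermite–Genocchi formula,

$$R(x)=2Y[x_-,x_+,x]=\int Y''(\xi)\,d\mu,\qquad \xi=t_1x_-+t_2x_++tx,\tag{4}$$

where $\mu$ is the uniform probability on the triangle $t_1+t_2+t=1$, with $t_1,t_2,t\ge0$. By dominated convergence, $R$ stays continuous and positive when $x_-$ or $x$ reaches $0$. Evaluating $Q$ at $0$ gives $L^2=x_-x_+R(0)$.

The substitution $x=x_-\cos^2\frac\alpha2+x_+\sin^2\frac\alpha2$ gives $I[h]=\int_0^\pi hR^{-1/2}d\alpha$, which is smooth on $\Omega$. In particular,

$$T=\int_0^\pi \frac{m\,d\alpha}{\sqrt R},\qquad \nu=\frac12\int_0^\pi m\sqrt{\frac{R(0)}{R(x)}}\;\frac{\sqrt{x_-x_+}}{\pi x}\,d\alpha .\tag{5}$$

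Two limits follow. When both turning points tend to $\rho^2$, we obtain the circular values

$$L^2=g\rho^3s,\qquad \nu_c(\rho)=\frac{m}{\sqrt{3+q}},\qquad T_c(\rho)=2\pi\nu_c\sqrt{\frac{\rho}{gs}} .\tag{6}$$

Next, let $x_-\to0$ while $x_+$ tends to a positive limit. The last factor in (5) is a probability density that concentrates at $x=0$. Hence

$$\nu\to m(0)/2,\tag{7}$$

where $m(0)$ is the limit of $m$ at the bottom, possibly infinite.

### 2.2 The derivatives of the period and of the angle

Put $\lambda=L^2$. At each orbit define the linear functional

$$\langle h\rangle=-2\,\partial I[h]/\partial\lambda ,$$

where $h$ is held fixed during the differentiation. It obeys three rules:

$$\partial_EI[h]=\langle xh\rangle,\qquad \langle (Y'-E)h\rangle=I[h'],\qquad \langle Qh\rangle=-I[h].\tag{8}$$

To see this, let $J[h]=\int_{x_-}^{x_+}hQ^{1/2}dx$, so that $\partial_EJ[h]=I[xh]$ and $\partial_\lambda J[h]=-I[h]/2$. The first rule is the equality of the mixed derivatives of $J$. The other two follow by applying $-2\partial_\lambda$ to

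$$I[(Y'-E)h]=J[h'],\qquad I[(Q+\lambda)h]=J[h]+\lambda I[h].$$

The first of these identities is an integration by parts. In the second, $Q+\lambda$ does not depend on $\lambda$.

The functional has the explicit form

$$\langle h\rangle=\int_0^\pi G[x_-,x_+,x]\,d\alpha,\qquad G=hR^{-3/2}.\tag{9}$$

Indeed, let $\ell$ be the linear function that agrees with $G$ at $x_\pm$. Then

$$h=\ell R^{3/2}-QR^{1/2}G[x_-,x_+,x].$$

By the third rule, the last term gives the right side of (9). It remains to check that $\langle\ell R^{3/2}\rangle=0$. The map $\ell_1\mapsto\ell_1'\Delta-\frac12\ell_1\Delta'$ multiplies $x-x_\mp$ by $\pm\frac12(x_+-x_-)$, so it takes some linear function $\ell_1$ to $\ell$. With $\psi=\ell_1R^{1/2}$ we get

$$\ell R^{3/2}=\psi'Q+(Y'-E)\psi,$$

whose bracket vanishes by (8).

Thus $\langle h\rangle$ has the sign of $(hR^{-3/2})''$ whenever that sign is constant. Finally, (8) gives

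$$T_E=\langle xm\rangle,\qquad T_L=-\Theta_E=-L\langle m\rangle,\qquad \Theta_L=-2\langle (E-V)m\rangle .\tag{10}$$

For the last formula, note that $\Theta_L=I[m/x]-L^2\langle m/x\rangle=-\langle(Q+L^2)m/x\rangle$.

## 3. Orbits that register seconds

Our aim is to decide which readings $(T,\nu)$ a given bowl can produce, and in how many ways. Let $b=\lim_{\rho\to0}\rho/s$, the radius of curvature at the bottom. It is zero for a cone.

**Theorem 1.** *Let the bowl be admissible. Then $T_c$ increases strictly from $T_*=\pi\sqrt{b/g}$ to $\infty$. For $T>T_*$, let $\rho_T$ solve $T_c(\rho_T)=T$. An orbit with radial period $T$ and ratio $\nu$ exists if and only if*

$$T>T_*\qquad\text{and}\qquad \frac{m(0)}2<\nu<\nu_c(\rho_T),\tag{11}$$

*and it is then unique. On all of $\Omega$,*

$$T_E>0,\qquad T_L>0,\qquad \nu_E<0,\qquad \nu_L>0,\tag{12}$$

*and $(E,L)\mapsto(T,\nu)$ is a diffeomorphism onto the region (11).*

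For a cone, (11) reduces to (1). We first turn (2) into inequalities for $R$, then deduce (12), and finally follow the curves of constant period.

### 3.1 Inequalities for the profile

Put $\eta=-xq'$ and $\zeta=x^2q''$, and suppose first that $q>0$. The function $1/q$ is concave and at least $1$ on $(0,\infty)$. It is therefore non-decreasing, and its tangents meet the axis $x=0$ at height at least $1$. Together with the two concavity conditions, this gives

$$0\le\eta\le q(1-q),\qquad 2\eta^2/q\le\zeta\le2\eta .$$

So we may write $\eta=\sigma q(1-q)$ with $0\le\sigma\le1$, and then $2\sigma^2q(1-q)^2\le\zeta\le2\eta$. In this form the bounds also hold for the cone. It follows that $s$, $m$ and $xq$ are non-decreasing, while $q$ and $s/\rho$ are non-increasing.

Differentiating (3), we find

$$xY'''=-\frac{V'}2\Big[\frac{(1-q)(3+q)}2+\eta\Big],$$

$$x^2Y''''=\frac{V'}2\Big[\frac{(1-q)(9-q^2)}4-\frac{1+3q}2\,\eta+\zeta\Big].$$

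We claim that

$$Y'''\le0,\qquad (xY'')''\le0,\qquad Y''Y''''\ge\tfrac52\,(Y''')^2,\tag{13}$$

and that all three inequalities are strict for the cone. The last has the form of Schaaf's criterion for a decreasing period [11], with $5/2$ in place of $5/3$.

The first inequality is evident. The second follows from

$$x(xY'')''=-\frac{V'}2\Big[\frac{(1-q^2)(3+q)}4+\frac{1+3q}2\,\eta+(2\eta-\zeta)\Big].$$

For the third, the lower bound on $\zeta$ gives

$$x^2\big(Y''Y''''-\tfrac52(Y''')^2\big)\ge\tfrac1{32}(V')^2(1-q)F,$$

where

$$F=(3+q)^2(1+3q)-8\sigma q(9-q^2)+4\sigma^2q(1-q)(12-q).$$

If $q\le1/4$, we drop the last term and use $\sigma\le1$ to get

$$F\ge(3+q)(1-q)(3-11q)>0 .$$

If $q\ge1/4$, then $\partial F/\partial\sigma\le-8q(13q-3-2q^2)<0$ for $0\le\sigma\le1$. Hence $F$ is at least its value at $\sigma=1$, which is

$$3(1-q)(3+6q-5q^2)\ge0 .$$

This proves (13).

The function $R$ inherits these inequalities:

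$$R'\le0,\qquad (xR)''\le0,\qquad RR''\ge\tfrac52(R')^2,\tag{14}$$

again strictly for the cone. Indeed, (4) gives $R'=\int tY'''(\xi)\,d\mu$ and $R''=\int t^2Y''''(\xi)\,d\mu$. The first inequality is then clear, and the third follows from Cauchy–Schwarz. For the second we use $Y''''\ge0$ and $tx\le\xi$:

$$xR''+2R'\le\int t\,\big(\xi Y''''(\xi)+2Y'''(\xi)\big)\,d\mu\le0 .$$

### 3.2 The four signs

Firstly, we show that $\langle m\rangle<0$. By (14), $R^{-3/2}$ is concave. So (9) gives $\langle1\rangle\le0$, strictly for the cone, where $m$ is constant and nothing more is needed.

For the other bowls, define the smooth function $\kappa=(m-m(x_c))/(Y'-E)$. By (8),

$$\langle m\rangle=m(x_c)\langle1\rangle+I[\kappa'].$$

Now $\kappa$ is the slope of a chord of $m$, regarded as a function of $Y'$. Moreover,

$$\frac{dm}{dY'}=\frac2g\cdot\frac s\rho\cdot\frac q{3+q}\cdot\frac1m .$$

All the factors are positive and non-increasing, and the last is strictly decreasing. Hence $\kappa$ is strictly decreasing and $\langle m\rangle<0$. By (10), $T_L>0$ and $\Theta_E<0$.

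Secondly, we show that $\Theta_L>0$. Put

$$K=E-V(x_c)=x_cV'(x_c)>0,\qquad \chi=\frac{V-V(x_c)}{Y'-E}.$$

Then $E-V=K-(Y'-E)\chi$, and (8) and (10) give

$$\Theta_L=-2K\langle m\rangle+2I[(m\chi)'].\tag{15}$$

Since $dV/dY'=2/(3+q)$ is positive and non-decreasing, so is the chord slope $\chi$. The second term in (15) is therefore non-negative, and the first is positive.

Thirdly, we show that $T_E>0$. Put $G=mR^{-3/2}$ and

$$y=\frac{x^2G'}{G}=\frac{xq}{2}\,\frac{s^2}{1+s^2}-\frac32\,\frac{x^2R'}{R}.$$

We have $y>0$, because either $q>0$ or $R'<0$. The first term of $y$ is non-decreasing. So is the second, since

$$\Big(\frac{x^2R'}R\Big)'=\frac{x(xR)''}{R}-\Big(\frac{xR'}R\Big)^2\le0 .$$

It follows that

$$(xG)''=G\Big(\frac{y^2}{x^3}+\frac{y'}x\Big)>0 .$$

By (9), $T_E=\langle xm\rangle>0$. This completes (12). In particular, the Jacobian is positive:

$$D=T_E\Theta_L-T_L\Theta_E=T_E\Theta_L+T_L^2>0.\tag{16}$$

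### 3.3 The available ratios and the initial conditions

By (6), $T_c^2$ is proportional to $m^2\cdot(\rho/s)\cdot(3+q)^{-1}$. Each factor is non-decreasing. The first increases strictly where $q>0$, and the second where $q<1$, so $T_c$ is strictly increasing. Since $m^2\ge2s$, it tends to $\infty$.

If $b=0$, then $T_c(0^+)=0$. If $b>0$, then $m(0)=1$. Also $q(0^+)=1$, since otherwise $d\log(\rho/s)/d\log\rho=1-q$ would force $b=0$. In both cases $T_c(0^+)=T_*$.

We also need a bound on the size of an orbit. Let the subscript $+$ denote values at $x_+$. Since $Y''$ is non-increasing and $f\le\rho s$, formula (4) gives

$$R\le 2Y[0,x_+,0]=\frac{2V_+}{x_+}\le\frac{2gs_+}{\rho_+}.$$

Since $m/\rho$ is non-increasing, $m\ge m_+\sin(\alpha/2)$ along the orbit. Then (5) yields

$$T\ge2m_+\sqrt{\frac{\rho_+}{2gs_+}}\ge2\sqrt{\frac{\rho_+}g},\qquad\text{that is,}\qquad \rho_+\le \frac{gT^2}4 .\tag{17}$$

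Now fix $L>0$. There is one circular motion with this $L$, because $g\rho^3s$ increases from $0$ to $\infty$. As $E$ rises from the circular value, $T$ increases strictly from the corresponding $T_c$. It tends to $\infty$ by (17), since $x_+>x_c\to\infty$.

Consequently no orbit has $T\le T_*$. For $T>T_*$, the orbits of period $T$ form a single smooth graph $E=E(L)$ over $0<L<L_T$, where $L_T$ is the angular momentum of the circle of radius $\rho_T$. Along this graph,

$$\frac{dE}{dL}=-\frac{T_L}{T_E}<0,\qquad \frac{d\Theta}{dL}=\frac D{T_E}>0 .$$

Thus $\nu$ increases strictly with $L$. Also $Q$ decreases pointwise, so $x_-$ increases and $x_+$ decreases.

It remains to find the limits of $\nu$ at the two ends.

- As $L\to0$, the point $x_+$ increases to a limit, which is finite by (17). The relation $L^2=x_-x_+R(0)$ then forces $x_-\to0$. By (7), $\nu\to m(0)/2$.
- As $L\to L_T$, the energy decreases to a limit. If this limit exceeded the circular energy, it would give an orbit with $L=L_T$ and period $T$, which contradicts $T_E>0$. So the orbit tends to the circle, and $\nu\to\nu_c(\rho_T)$.

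The map $(E,L)\mapsto(T,\nu)$ is therefore a bijection onto (11). By (16) it is a diffeomorphism, and Theorem 1 is proved. ∎

The proof also shows how to set the clock. For each $L$, bisection in $E$ finds the orbit with $T=1$ second. An outer bisection in $L$ then finds $\nu=n+\delta$. Both searches are monotone. The particle is released horizontally from the radius $\rho_+$, with speed $L/\rho_+$.

Table 1 gives the region (11) in closed form for the main examples. For $T=1$ s and $\nu=61/60$, a cone must have a half-angle between $29.46^\circ$ and $34.60^\circ$ [1]. A paraboloid needs only $b<g\,T^2/(2\pi\nu)^2\approx0.24$ m, and it then has exactly one such orbit.

There is also a consequence for perturbations. The two frequencies are $2\pi/T$ and $2\pi\nu/T$. So $D\neq0$ is Kolmogorov's non-degeneracy condition, and $\nu_L\ne0$ is the isoenergetic one [12, Appendix 8]. Both hypotheses of the KAM theorem hold on every torus of $\Omega$, for every admissible bowl.

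## 4. Bowls with two orbits for one reading

Following [6], we call two different orbits with the same $T$ and $\nu$ an *isofrequency pair*.

**Theorem 2.** *The bowl $z=c\rho^p$, with $c>0$ and $p>0$, has no isofrequency pair if and only if $1\le p\le2$.*

Theorem 1 covers $1\le p\le2$. For the other exponents we use the Poincaré–Miranda theorem [13]. It says that two continuous functions on a rectangle have a common zero if the first has opposite signs on one pair of opposite sides, and the second has opposite signs on the other pair.

### 4.1 Exponents below one

Let $0<p<1$. Describe an orbit by $a=\rho_+$ and $r=\rho_-/\rho_+$. With $u=\rho/a$ and $k=(pc)^2a^{2p-2}$, we have

$$m=\sqrt{1+ku^{2p-2}}.\tag{18}$$

By (5), $T=a^{1-p/2}\tau(k,r)$ and $\nu=\nu(k,r)$, where $\tau$ and $\nu$ are continuous for $k\ge0$ and $0<r\le1$. Note that $k\to0$ as $a\to\infty$.

For $k\le1$, the function $\tau$ lies between two positive constants. This is because $a^{2-p}R$ does, and $1\le m\le1+\sin^{p-1}(\alpha/2)$.

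By (6) and (7), $\nu(0,1)=(p+2)^{-1/2}>1/2$ and $\nu(0,0^+)=1/2$. For $k>0$, however, $\nu(k,0^+)=\infty$. Also, $\nu$ increases with $k$.

Fix $\bar\nu$ between $1/2$ and $(p+2)^{-1/2}$, and make the following choices in order.

1. Take $r_1<r_2<1$ with $\nu(0,r_1)<\bar\nu<\nu(0,r_2)$.
2. Take $a_1$ so large that these inequalities persist, and $k\le1$, for all $a\ge a_1$.
3. Take $\bar T$ and $a_2>a_1$ such that, for every $r$, we have $T<\bar T$ at $a_1$ and $T>\bar T$ at $a_2$.
4. Take $r_0<r_1$ such that $\nu>\bar\nu$ on $[a_1,a_2]\times\{r_0\}$.

Each of the rectangles $[a_1,a_2]\times[r_0,r_1]$ and $[a_1,a_2]\times[r_1,r_2]$ contains an orbit with $(T,\nu)=(\bar T,\bar\nu)$. The two orbits differ, since $\nu<\bar\nu$ on the common side.

### 4.2 Exponents above two

Let $p>2$ and $\gamma=p/2-1$. Now define $a$ by $gca^p=E$, and keep the notation (18). Then $k$ increases with $E$, and $V/E=u^p$. Put

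$$d\varpi=\frac{du}{\sqrt{1-u^p}}\quad\text{on }(0,1),\qquad M_j=\int u^j\,d\varpi .$$

Integration by parts gives

$$M_{j+p}=\frac{j+1}{j+1+p/2}\,M_j.\tag{19}$$

Firstly, we examine the orbits with small $L$. By (5), $T$ tends to $T_0(E)=\text{const}\cdot a^{-\gamma}\int m\,d\varpi$ as $L\to0$, locally uniformly in $E$. So $dT_0/dE$ has the sign of

$$A(k)=\int\big(u\,m_u-\gamma(m-1)\big)\,d\varpi-\gamma M_0 .$$

For the angle, put $w=u^p$ and $W=Q+L^2=2Ex(1-w)$. Define $\psi\in(0,\pi/2]$ by $\sin\psi=L/\sqrt W$. Then $\psi=\pi/2$ at both turning points, and

$$(1-w)\,d\psi=-\frac{L\,\big(1-(1+p/2)w\big)}{2x\sqrt Q}\,dx .$$

Integrating by parts gives the exact formula

$$\Theta=\pi(w_+-w_-)-2\int_{w_-}^{w_+}\psi\,dw+L\,I\Big[\frac{m-1+(1+p/2)w}{x}\Big].$$

Here $w_+-w_-=1-O(L^2)$, and the function in the last bracket is continuous at $x=0$. Moreover, $\psi/L$ tends to $W^{-1/2}$ and is bounded by $\frac\pi2W^{-1/2}$, which is integrable in $w$. Since $dw=\frac p2\,w\,dx/x$, we obtain, locally uniformly in $E$,

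$$\lim_{L\to0}\frac{\Theta-\pi}L=\frac{2B(k)}{a\sqrt{2E}},\qquad B(k)=\int\frac{m-1}{u^2}\,d\varpi-\gamma M_{p-2}.\tag{20}$$

Secondly, we compare $A$ with $B$. Put $\varphi=(m-1)/u^p$. From $u\,m_u=(p-1)(m^2-1)/m$ we get

$$\frac{u\varphi_u}{\varphi}=\frac{p-1}m-1 .$$

For $0<k\le p(p-2)$ we have $m<p-1$ on $(0,1)$, so $\varphi$ is strictly increasing. By (19), $M_0=(1+p/2)M_p$. Hence

$$\frac A{M_0}+\gamma=\frac1{M_p}\int\Big(\varphi+\frac{u\varphi_u}{1+p/2}\Big)u^p\,d\varpi,\qquad \frac B{M_{p-2}}+\gamma=\frac1{M_{p-2}}\int\varphi\,u^{p-2}\,d\varpi .$$

By Chebyshev's inequality, the mean of an increasing function with weight $u^p$ is at least its mean with weight $u^{p-2}$. Therefore

$$\frac{A}{M_0}>\frac{B}{M_{p-2}}\qquad\text{for }0<k\le p(p-2).\tag{21}$$

At $k=p(p-2)$ we have $m-1=ku^{2p-2}/(m+1)\ge2\gamma u^{2p}$, and so

$$u\,m_u-\gamma(m-1)=(m-1)\Big(\frac p2+\frac{p-1}m\Big)\ge2\gamma\Big(1+\frac p2\Big)u^{2p}.$$

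By (19), this gives $A\ge\gamma M_0(p+2)/(3p+2)>0$. On the other hand, $A(0)<0$ and $B(0)<0$.

Let $k_1$ be the infimum of the values of $k$ with $A(k)>0$, so that $0<k_1<p(p-2)$. By (21), $B<0$ on $[0,k_1]$. By continuity there is $k_2>k_1$ such that $A(k_2)>0$ and $B<0$ on $[0,k_2]$.

Finally, we construct the pair. In this range of $k$, the period $T_0$ decreases at the beginning and increases at the end. So there are energies $E_1<E_2<E_3$ in the range, and a value $\bar T$, with

$$T_0(E_2)<\bar T<\min\{T_0(E_1),T_0(E_3)\}.$$

Choose $L_1$ so small that these inequalities hold for $T$ whenever $0<L\le L_1$. By (20), we may also require $\nu<1/2$ on $[E_1,E_3]\times\{L_1\}$. Choose $\bar\nu<1/2$ above all the values of $\nu$ on that segment. Then choose $L_0<L_1$ with $\nu>\bar\nu$ on $[E_1,E_3]\times\{L_0\}$.

The rectangles $[E_1,E_2]\times[L_0,L_1]$ and $[E_2,E_3]\times[L_0,L_1]$ each contain an orbit with $(T,\nu)=(\bar T,\bar\nu)$. The two orbits differ, since $T<\bar T$ on the common side. Theorem 2 is proved. ∎

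In both cases the bowl can be rescaled so that $\bar T$ is one second.

### 4.3 The role of the fourth derivative

Condition (2) involves four derivatives of $f$. The next result shows that three cannot suffice.

**Theorem 3.** *Let $f$ be admissible, with $q(x_0)<1$ at some point $x_0$. Then there are bowls with isofrequency pairs that are arbitrarily close to $f$ in $C^3$ and coincide with $f$ outside an arbitrarily thin ring around $\rho=\sqrt{x_0}$.*

The identities used below do not need admissibility. Put $N=m/Y'[x_c,x]$. By (8), (10) and (15),

$$T_E=x_c\langle m\rangle+P_1,\qquad \Theta_L=-2K\langle m\rangle+P_2,$$

where $P_1=I[N']$ and $P_2=2I\big[(N\,V[x_c,x])'\big]$.

Let the orbit tend to the circle $x=x_0$. In the limit, $L^2=2Kx_0$ and $I[h]=\pi h(x_0)/\sqrt{Y''}$. The terms in $\langle m\rangle^2$ cancel in (16), which leaves

$$D=(x_0P_2-2KP_1)\langle m\rangle+P_1P_2=\frac{\pi x_0\,mV''}{(Y'')^{3/2}}\,\langle m\rangle+P_1P_2 .$$

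By (9), $\langle m\rangle$ tends to $\frac\pi2(mR^{-3/2})''$. By (4), the limiting values of $R$, $R'$ and $R''$ are $Y''$, $Y'''/3$ and $Y''''/6$. Consequently

$$D\to-\frac{\pi^2x_0^2\,m^2}{8(Y'')^4}\,V''V''''+C,$$

where $C$ is a continuous function of $V'$, $V''$ and $V'''$ at $x_0$.

By (3), $V''(x_0)<0$. Add to $V$ the function $\varepsilon^{7/2}\beta((x-x_0)/\varepsilon)$, where $\beta$ is smooth, has compact support and satisfies $\beta''''(0)<0$. As $\varepsilon\to0$, this perturbation tends to zero in $C^3$, while $V''''(x_0)\to-\infty$. For small $\varepsilon$ we therefore have $D<0$ on orbits close to the circle $x_0$. On orbits that avoid the ring we still have $D>0$.

A continuous one-to-one map from a connected open subset of the plane into the plane has the same orientation everywhere. So $(E,L)\mapsto(T,\nu)$ is not one-to-one on the perturbed bowl. ∎

## 5. Conclusions

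The existence and uniqueness of the clock orbit do not depend on the scale invariance of the cone. They hold on every admissible bowl, and the available readings are given by (11). The lower bound on $\nu$ is fixed by the slope at the bottom, and the upper bound by the circular motion of the same period. The restriction on size observed in [1] has a counterpart for the whole class: an orbit of period $T$ stays within a distance $gT^2/4$ of the axis.

Among the surfaces $z=c\rho^p$, the cone and the paraboloid are exactly the two ends of the range in which a reading identifies the orbit. Outside that family, condition (2) is sufficient but is not claimed to be necessary, and it does not cover spheres or ellipsoids. Theorem 3 shows that any condition replacing it must still control the fourth derivative of the profile, even near a cone.

## Table

| Bowl | Pairs $(T,\nu)$ that occur, each for exactly one orbit |
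|---|---|
| Cone of half-angle $\phi_0$ | $T>0$ and $\frac1{2\sin\phi_0}<\nu<\frac1{\sqrt3\sin\phi_0}$ |
| $z=c\rho^p$, $1<p<2$ | $T>0$ if $\frac12<\nu\le\frac1{\sqrt{p+2}}$; for larger $\nu$, $T>\frac{2\pi\nu}{\sqrt{gS}}\big(\frac S{pc}\big)^{1/(2p-2)}$ with $S=\sqrt{(p+2)\nu^2-1}$ |
| Paraboloid $z=\rho^2/(2b)$ | $\nu>\frac12$ and $T>2\pi\nu\sqrt{b/g}$ |
| Hyperboloid $z=c(\sqrt{\rho^2+d^2}-d)$ | $\frac12<\nu<\sqrt{\frac{1+c^2}3}$ and $T>2\pi\nu\sqrt{\frac d{gc}}\big(\frac{c^2+\nu^2}{1+c^2-3\nu^2}\big)^{1/4}$ |

**Table 1.** The region (11) for four families. In the last three rows $\nu_c$ is strictly increasing, and the bound on $T$ comes from solving $\nu_c(\rho)=\nu$ and substituting in (6).
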